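\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\NS}{NS}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{\bf Beauville--Bogomolov lattice of a quotient\\ of the generalized Kummer fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kapfer and Menet on the Beauville--Bogomolov lattice of the partially resolved quotient of a fourfold of Kummer type by a symplectic involution. The lattice is read off from the signs by which the involution acts on line bundles at its fixed points. We also show that the fixed K3 surface named in the theorem exists exactly when the involution is trivial on the second cohomology, and that this is not always the case.
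\end{abstract}

\section{Introduction}

The second integral cohomology group of an \emph{irreducible holomorphic symplectic (IHS) manifold} is a lattice for the \emph{Beauville--Bogomolov form} \cite{Beauville}. Through the work of Namikawa \cite{Namikawa}, Matsushita \cite{Matsushita} and Menet \cite{MenetTorelli}, this form and the Fujiki formula are also available for symplectic V-manifolds. Many such varieties arise by partially resolving a finite quotient of an IHS manifold. Their rational cohomology is easy to describe, and the difficulty is to decide which classes are integral.

Menet solved this problem for symplectic involutions on fourfolds of $K3^{[2]}$-type in \cite{MenetBB}. For fourfolds of Kummer type the answer is Theorem 1.1 of Kapfer and Menet \cite{KM}, which we prove again here.

\begin{thm}\label{main}
Let $\iota$ be a symplectic involution of a fourfold $X$ of Kummer type, let $Z_0$ be a K3 surface in its fixed locus, and let $K'$ be the blow-up of $X/\iota$ along the image of $Z_0$. Then $K'$ has Fujiki constant $c_{K'}=8$ and Beauville--Bogomolov lattice
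$$H^2(K',\Z)\simeq U(3)^{3}\oplus\begin{pmatrix}-5&-4\\-4&-5\end{pmatrix}.$$
\end{thm}

The proof in \cite{KM}, the only earlier one known to us, starts from a description of the integral cohomology of the generalized Kummer fourfold in degrees 3 and 4. That description relies on Nakajima operators, monodromy, computer calculations and the absence of torsion, established in \cite{KMerratum}. The involution is then identified by means of the global Torelli theorem and the classification of \cite{MTW}. Finally, the integral classes on $K'$ are found with the normality criteria of \cite{MenetQuot}, Smith theory and a second monodromy argument.

Our proof needs none of these tools. In particular, the integral bases constructed in \cite{KM} are neither used nor reproved. There are two observations.
\begin{itemize}
\item An integral class of degree 2 is a topological line bundle. It descends to the quotient if and only if the involution acts on it with the same sign at all fixed points. For the generalized Kummer fourfold the signs form a table with three rows (Lemma \ref{signs}), and this table gives $H^2(K',\Z)$.
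\item The Fujiki formula on the quotient forces $d(2m-d)=24$ for an integer $d$, where $m$ is the rank of the invariant lattice of $\iota$. Thus $m$ is 5 or 7, and Schur's lemma on $H^3(X,\R)$ rules out 5. This replaces the classification of involutions.
\end{itemize}

The descent criterion is a topological version of Kempf's lemma \cite[Th\'eor\`eme 2.3]{DN}; see also \cite{KKV}. The signs on an abelian surface are those of Mumford's theory of symmetric line bundles \cite[\S2]{Mumford}. Fixed surfaces were already constrained through their intersection with $c_2(X)$ by Camere \cite{Camere}, using Lefschetz formulas. From \cite{KM} we keep three ideas: to deform to the involution $-\id_A$, to normalize the form with the Fujiki formula, and to exclude $m=5$ because the action on $H^3$ would have order 4.

One point in the statement needs a comment. In \cite{KM} the existence of $Z_0$ is taken from Theorem 7.5 of that paper, which asserts that every symplectic involution of $X$ is trivial on $H^2$ and fixes a K3 surface. We show that these two properties are equivalent, but that both can fail: there is an involution with $m=3$, a case not treated there. So $Z_0$ has to be regarded as part of the data. Theorem \ref{main} covers every pair $(X,\iota)$ for which $K'$ is defined, with no assumption on the action on cohomology.

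Section \ref{recall} collects the results that we quote, and Section \ref{quotient} contains the descent criterion. In Section \ref{involutions} we study involutions fixing a K3 surface. Theorem \ref{main} is proved in Section \ref{proof}. The involution with $m=3$ is constructed in Appendix \ref{example}, on which nothing else depends.

\section{Recall of known results}\label{recall}

\subsection{The Fujiki formula}

The objects in Theorem \ref{main} are defined by the following result.

\begin{thm}[{\cite[Theorem 3.17]{MenetTorelli}}]\label{fujiki}
Let $Y$ be a compact K\"ahler V-manifold of dimension $4$ with isolated singularities. Assume that the holomorphic $2$-forms on its smooth locus are the multiples of a symplectic form $\sigma$. There are a unique indivisible integral symmetric bilinear form $B_Y$ on $H^2(Y,\Z)$ and a unique positive rational number $c_Y$ such that
$$y^4=c_YB_Y(y,y)^2\ \text{ for all } y\in H^2(Y,\C),\qquad B_Y(\sigma+\bar\sigma,\sigma+\bar\sigma)>0.$$
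The signature of $B_Y$ is $(3,b_2(Y)-3)$.
\end{thm}

\subsection{Fourfolds of Kummer type}

Let $A$ be an abelian surface and $K_2(A)\subset A^{[3]}$ the variety of subschemes of length 3 with sum $0$. A fourfold of Kummer type is an IHS manifold $X$ deformation equivalent to $K_2(A)$. We write $q(x)=B_X(x,x)$.

\begin{notation}\label{classes}
For $\alpha\in H^2(A,\Z)$, the class $\sum\pr_i^*\alpha$ on $A^3$ descends to the symmetric product $A^{(3)}$. We denote its pullback to $K_2(A)$ by $j(\alpha)$. We denote by $e$ half the class of the divisor of non-reduced subschemes. Equivalently, $e=-c_1(\cO^{[3]})$, where $\cO^{[3]}$ is the tautological bundle with fibre $H^0(\cO_\xi)$ at $\xi$.
\end{notation}

The following facts can be found in \cite[Sections 3, 4 and 6]{HT}. First,
\begin{equation}\label{H2}
H^2(K_2(A),\Z)=j(H^2(A,\Z))\oplus\Z e,\qquad q(j(\alpha)+ke)=\alpha^2-6k^2,
\end{equation}
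where $H^2(A,\Z)\simeq U^3$. Secondly, $H^4(X,\Q)$ is spanned by products of classes of degree 2 together with 81 classes $Z_\tau$, and for $x\in H^2(X,\Q)$ we have
\begin{equation}\label{numbers}
x^4=9q(x)^2,\qquad c_2(X)\cdot x^2=54q(x),\qquad Z_\tau\cdot x^2=2q(x),\qquad c_2(X)\cdot Z_\tau=28.
\end{equation}

Let $\Aut_0(X)$ be the group of automorphisms acting trivially on $H^2(X,\Z)$.

\begin{thm}[{\cite[Theorem 2.1]{HT}, \cite[Corollary 3.3]{BNS}}]\label{aut}
In a smooth proper family of IHS manifolds, the groups $\Aut_0$ form a local system acting on the family. Moreover $\Aut_0(K_2(A))=A[3]\rtimes\{\pm\id_A\}$, where $A[3]$ acts by translations.
\end{thm}

Every element of this group outside $A[3]$ is conjugate to $-\id_A$.

\begin{thm}[{\cite{Verbitsky}, \cite[(4.5), (4.6)]{LL}}]\label{spin}
For $X$ of Kummer type and dimension $4$, there is a representation $\rho$ of $\mathfrak{so}(H^2(X,\R),q)$ on $H^3(X,\R)$ whose complexification is the irreducible spin representation of dimension $8$.
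\end{thm}

This representation is built from the Lefschetz operators, hence from the cohomology ring alone. So $f^*\rho(u)(f^*)^{-1}=\rho(f^*u(f^*)^{-1})$ for every automorphism $f$ of $X$.

\section{Second cohomology of the quotient by an involution}\label{quotient}

Let $M$ be a compact simply connected manifold, $\iota$ a smooth involution of $M$ with $\Fix\iota\neq\emptyset$, and $\pi:M\to M/\iota$ the quotient map. Line bundles will always be topological complex line bundles. On both spaces they are classified by $c_1\in H^2(\,\cdot\,,\Z)$.

\begin{defi}
A \emph{linearization} of a line bundle $L$ on $M$ is an involution of $L$ which covers $\iota$ and is linear on the fibres. Its \emph{sign} at $p\in\Fix\iota$ is the scalar $\pm1$ by which it acts on $L_p$.
\end{defi}

The sign is locally constant on $\Fix\iota$ and multiplicative under tensor products.

\begin{lemma}\label{descent}
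The map $\pi^*:H^2(M/\iota,\Z)\to H^2(M,\Z)$ is injective. The class of a linearized line bundle lies in its image if and only if the sign is constant on $\Fix\iota$.
\end{lemma}

\begin{proof}
Suppose that $L$ has constant sign. Multiplying the linearization by $-1$ if necessary, we make this sign $+1$. Averaging a local frame near a fixed point then gives an invariant local frame. Hence $L/\iota$ is a line bundle on $M/\iota$, and its pullback is $L$.

Next consider a linearization $(p,z)\mapsto(\iota p,\varphi(p)z)$ of the trivial bundle, so that $\varphi(p)\varphi(\iota p)=1$. Since $M$ is simply connected, $\varphi=\exp h$ for a continuous function $h$, and $h+h\circ\iota$ is a constant $2\pi ik$ with $k\in\Z$. The global frame $s=\exp(-h/2)$ satisfies
$$\varphi(p)s(p)=(-1)^ks(\iota p).$$
So the sign is constant, and when it is $+1$ there is an invariant global frame.

A pullback $\pi^*L'$ has a natural linearization of sign $+1$. If $\pi^*L'$ is trivial, the invariant frame trivializes $L'$, which proves injectivity. If $L$ is linearized and $L\simeq\pi^*L'$, then $L$ has the same sign as the trivial bundle $L\otimes(\pi^*L')^{-1}$, and this sign is constant.
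\end{proof}

\section{Symplectic involutions fixing a K3 surface}\label{involutions}

In this section $X$ is a fourfold of Kummer type, with symplectic form $\sigma$, and $\iota$ is a symplectic involution. Our aim is the following proposition.

\begin{prop}\label{trivial}
If $\Fix\iota$ contains a K3 surface, then $\iota\in\Aut_0(X)$.
\end{prop}

\subsection{Blowing up the fixed surfaces}

Near a fixed point, $\iota$ is $-\id$ or $\mathrm{diag}(1,1,-1,-1)$ in suitable coordinates, and the fixed surfaces are symplectic.

\begin{notation}\label{blowup}
Let $N$ be the blow-up of $X$ along all fixed surfaces, and $\pi:N\to Y=N/\iota$ the quotient map. We regard classes on $X$ and on $Y$ as classes on $N$ by pullback. Thus $H^2(Y,\Q)=H^2(N,\Q)^\iota$.
\end{notation}

The quotient $X/\iota$ has transversal $A_1$-singularities along the images of the fixed surfaces, and $Y$ is its crepant blow-up along them. So $Y$ is a K\"ahler V-manifold with isolated singularities, and $\sigma$ induces a symplectic form on its smooth locus. Any holomorphic 2-form on that locus extends to $N$ after pullback, so it is a multiple of $\sigma$. Hence Theorem \ref{fujiki} applies to $Y$.

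\begin{lemma}\label{square}
Let $S$ be a fixed surface and $E\subset N$ the exceptional divisor over it. There is an integer $d$ such that, for all $x\in H^2(X,\Q)^\iota$ and $t\in\Q$,
$$S\cdot x^2=d\,q(x),\qquad S^2=d^2,\qquad \sqrt{2c_Y}\,B_Y(x+tE,x+tE)=3q(x)-dt^2.$$
\end{lemma}

\begin{proof}
The normal bundle $\nu$ of $S$ has $c_1(\nu)=0$ and $c_2(\nu)=S^2$. The usual formulas for a blow-up give $x^3E=xE^3=0$, $x^2E^2=-S\cdot x^2$ and $E^4=S^2$. Put $Q(y)=\sqrt{2c_Y}\,B_Y(y,y)$. Since $\pi$ has degree 2, the Fujiki formula reads
$$Q(x+tE)^2=\int_N(x+tE)^4=9q(x)^2-6t^2\,S\cdot x^2+t^4S^2.$$
For $t=0$ we get $Q=\pm3q$, and the sign is $+$ because both forms are positive on $\sigma+\bar\sigma$. In particular $\sqrt{2c_Y}$ is rational. So we can write $Q(x+tE)=3q(x)+t\ell(x)-dt^2$ with $\ell$ linear and $d\in\Q$. The coefficients of $t$, $t^2$ and $t^4$ give in turn $\ell=0$, $S\cdot x^2=d\,q(x)$ and $S^2=d^2$. The last equality shows that $d\in\Z$.
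\end{proof}

\subsection{The action on cohomology}

The first lemma is well known; compare \cite[Section 6]{KM}.

\begin{lemma}\label{chern}
If $x_1,\dots,x_7$ is an orthogonal basis of $H^2(X,\Q)$, then $c_2(X)=2\sum_i x_i^2/q(x_i)$ in $H^4(X,\Q)$.
\end{lemma}

\begin{proof}
Polarizing the first formula of (\ref{numbers}) gives $x_i^2x^2=3q(x_i)q(x)+6B_X(x_i,x)^2$. So the right-hand side has intersection $2(21+6)q(x)=54q(x)$ with $x^2$. Its intersection with $Z_\tau$ is $2\cdot7\cdot2=28$. By (\ref{numbers}) the same holds for $c_2(X)$, and the classes $x^2$ and $Z_\tau$ span $H^4(X,\Q)$.
\end{proof}

\begin{lemma}\label{order}
Let $f\in\Aut(X)$ act on $H^2(X,\R)$ as $-\id$ on a negative definite subspace $P$ of dimension $2k$ and as $\id$ on $P^\perp$. Then $f^2$ acts on $H^3(X,\R)$ as $(-1)^k\id$.
\end{lemma}

\begin{proof}
Split $P$ into $k$ orthogonal planes and let $u_1,\dots,u_k\in\mathfrak{so}(H^2(X,\R),q)$ generate their rotations with unit speed. Then $f^*=\exp(\pi\sum u_r)$ on $H^2$. Put $R=\exp(\pi\sum\rho(u_r))$. A rotation through $2\pi$ acts as $-\id$ in the spin representation, so $R^2=(-1)^k\id$. The real operators $R$ and $f^*$ on $H^3$ induce the same conjugation on the image of $\rho$. By Schur's lemma $f^*=\lambda R$, with $\lambda$ real. Thus $(f^*)^2=(-1)^k\lambda^2\id$, and $\lambda^2=1$ because $f^*$ is an automorphism of a lattice.
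\end{proof}

\begin{proof}[Proof of Proposition \ref{trivial}]
Let $S$ be a fixed K3 surface, $d$ the integer of Lemma \ref{square}, and $m=\dim H^2(X,\Q)^\iota$. Apply Lemma \ref{chern} to an orthogonal basis of eigenvectors of $\iota$. The anti-invariant ones restrict to zero on $S$, so $c_2(X)\cdot S=2md$. On the other hand, the normal bundle sequence gives $c_2(X)\cdot S=c_2(S)+S^2=24+d^2$. Hence
$$d(2m-d)=24.$$
The two factors have positive even sum $2m$, so they are $\{2,12\}$ or $\{4,6\}$. That is, $m=7$ or $m=5$.

The involution fixes the real and imaginary parts of $\sigma$ and, by averaging, a K\"ahler class. Since $q$ has signature $(3,4)$, the anti-invariant subspace is negative definite. If $m=5$, Lemma \ref{order} says that $\iota^2=\id_X$ acts as $-\id$ on $H^3(X,\R)\neq0$, which is absurd. So $m=7$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to \texorpdfstring{$-\id_A$}{-id} and fixed locus}

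By Proposition \ref{trivial} and Theorem \ref{aut}, the pair $(X,\iota)$ deforms to $(K_2(A),-\id_A)$. The fixed loci and the blow-ups $N$ vary in smooth proper families. Ehresmann's theorem, applied with an invariant connection, identifies the varieties $Y$ by an orientation preserving homeomorphism. The quartic form $y^4$ determines $c_Y$ and $\pm B_Y$, and the signature $(3,5)$ then determines $B_Y$. So from now on we take $X=K_2(A)$ and $\iota=-\id_A$.

The fixed locus is known (see \cite[Section 7]{KM}). We derive it together with the action on $\cO^{[3]}$.

\begin{lemma}\label{fixed}
The components of $\Fix\iota$, and the eigenvalues of $\iota$ on $H^0(\cO_\xi)$ at their points $\xi$, are:
\begin{itemize}
\item[(i)] the K3 surface $Z_0=\overline{\{\{0,a,-a\}\mid a\notin A[2]\}}$, with eigenvalues $(1,1,-1)$;
\item[(ii)] the point $p_0$ defined by the square of the maximal ideal of $0\in A$, with eigenvalues $(1,-1,-1)$;
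\item[(iii)] the $35$ points $p_{a,b}=\{a,b,a+b\}$ with $a,b$ independent in $A[2]$, with eigenvalues $(1,1,1)$.
\end{itemize}
The integer of Lemma \ref{square} for $Z_0$ is $d=2$.
\end{lemma}

\begin{proof}
The cycle of a fixed subscheme $\xi$ is symmetric and has sum $0$. So either $\xi=p_{a,b}$, or the cycle is $[0]+[a]+[-a]$ for some $a\in A$. In the second case there are three possibilities. If $a\notin A[2]$, then $\xi$ is reduced. If $0\neq a\in A[2]$, then $\xi$ consists of $0$ and a tangent direction at $a$. If $a=0$ and $\xi\ne p_0$, then $\xi$ has ideal $(w-\mu z^2,z^3)$ in suitable linear coordinates, and invariance forces $\mu=0$.

Thus, apart from $p_0$, these subschemes are limits of reduced triples $\{0,a,-a\}$ with $a$ moving along a line. The eigenvalues are immediate from these descriptions. They are locally constant on $\Fix\iota$, so the 36 points are isolated.

The surface $Z_0$ is symplectic and birational to $A/\pm1$, so it is a K3 surface. The rational map $a\mapsto\{0,a,-a\}$ from $A$ to $Z_0$ has degree 2. Its composite with $Z_0\to A^{(3)}$ is a morphism, under which the class defining $j(\alpha)$ pulls back to $2\alpha$. So $Z_0\cdot j(\alpha)^2=\frac12(2\alpha)^2=2q(j(\alpha))$, and $d=2$.
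\end{proof}

In particular there is only one fixed surface, so $Y=K'$. Together with Theorem \ref{aut}, the lemma also gives the converse of Proposition \ref{trivial}.

\subsection{The group \texorpdfstring{$H^2(K',\Z)$}{H2(K',Z)}}

The manifold $N$ is simply connected and $H^2(N,\Z)=j(H^2(A,\Z))\oplus\Z e\oplus\Z E$. The fixed locus of $\iota$ on $N$ consists of $E$, $p_0$ and the $p_{a,b}$. A class $\alpha\in H^2(A,\Z)$ is an alternating form on $H_1(A,\Z)$. We write $\alpha(a,b)\in\Z/2\Z$ for its reduction to $A[2]\simeq H_1(A,\Z/2\Z)$.

\begin{lemma}\label{signs}
The classes $E$, $e$ and $j(\alpha)$ are represented by linearized line bundles on $N$ with the following signs.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
class & on $E$ & at $p_0$ & at $p_{a,b}$\\\hline
$E$ & $-1$ & $1$ & $1$\\
$e$ & $-1$ & $1$ & $1$\\
$j(\alpha)$ & $1$ & $1$ & $(-1)^{\alpha(a,b)}$
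\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Linearize $\cO_N(E)$ so that its canonical section is invariant. The sign is $+1$ away from $E$. Along $E$ this bundle is the normal bundle, on which $\iota$ acts by $-1$.

For $e$, take the dual of $\det\cO^{[3]}$ and multiply the eigenvalues in Lemma \ref{fixed}.

The last row is multiplicative in $\alpha$, so we may assume that $\alpha$ is a product of two classes in $H^1(A,\Z)$. Then $\alpha=c_1(L)$ with $L=\phi^*\cO_T(0)$, where $\phi$ is a continuous homomorphism from $A$ to an elliptic curve $T\simeq(\R/\Z)^2$ and $\cO_T(0)$ is the bundle of the divisor $[0]$. Linearize $\cO_T(0)$ so that its canonical section is anti-invariant. Its sign is $+1$ at the origin and $-1$ at the three points of order 2.

A permutation fixing a point of $A^3$ acts trivially on the fibre of $L^{\boxtimes3}$ at that point. So, by averaging local frames, $L^{\boxtimes 3}$ descends to a linearized bundle on $A^{(3)}$, with fibre $L_a\otimes L_b\otimes L_c$ over $[a]+[b]+[c]$. Its pullback to $N$ has class $j(\alpha)$.

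The cycles $[0]+[a]+[-a]$ form a connected family of fixed points of $A^{(3)}$, and the sign is $+1$ for $a=0$. Hence it is $+1$ on $E$ and at $p_0$. At $p_{a,b}$ the sign is $(-1)^n$, where $n$ is the number of non-zero elements among $\phi(a)$, $\phi(b)$, $\phi(a)+\phi(b)$. We have $n=3$ if $\phi(a)$ and $\phi(b)$ are independent in $T[2]$, that is, if $\alpha(a,b)=1$. Otherwise $n$ is $0$ or $2$.
\end{proof}

\begin{prop}\label{basis}
The map $\pi^*$ identifies $H^2(K',\Z)$ with
$$2j(H^2(A,\Z))\oplus\Z(e+E)\oplus\Z(e-E).$$
\end{prop}

\begin{proof}
By Lemma \ref{signs}, the class $j(\alpha)+ke+lE$ has sign $(-1)^{k+l}$ on $E$, sign $+1$ at $p_0$, and sign $(-1)^{\alpha(a,b)}$ at $p_{a,b}$. These signs all agree exactly when $k+l$ is even and $\alpha\equiv0\pmod2$. Now apply Lemma \ref{descent}.
\end{proof}

\subsection{The form \texorpdfstring{$B_{K'}$}{B}}

By Lemma \ref{square} with $d=2$, and by (\ref{H2}), the bilinear form $\sqrt{2c_{K'}}\,B_{K'}$ has quadratic form
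$$j(\alpha)+ke+lE\longmapsto3\alpha^2-18k^2-2l^2.$$
On the group of Proposition \ref{basis} this gives the lattice
$$U(12)^3\oplus\begin{pmatrix}-20&-16\\-16&-20\end{pmatrix}.$$
The greatest common divisor of the entries is 4. Since $B_{K'}$ is integral and indivisible, $\sqrt{2c_{K'}}=4$. So $c_{K'}=8$, and dividing by 4 gives the lattice of Theorem \ref{main}.\qed

\appendix
\section{A symplectic involution with no fixed K3 surface}\label{example}

This appendix shows that the existence of $Z_0$ in Theorem \ref{main} does not follow from the other assumptions.

\begin{prop}\label{exotic}
There is a fourfold of Kummer type with a symplectic involution whose anti-invariant lattice in $H^2$ is $D_4(-1)$. Its fixed locus contains no K3 surface.
\end{prop}

We use the surjectivity of the period map \cite[Theorem 8.1]{Huybrechts} and three facts about a fourfold $X$ of Kummer type.
\begin{itemize}
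\item[(a)] An isometry of $H^2(X,\Z)$ is a monodromy operator if it has determinant 1, acts trivially on the discriminant group and preserves the orientation of positive 3-spaces \cite[Theorem 1.4]{MarkmanMon}.
\item[(b)] The K\"ahler cone is the whole positive cone if $\NS(X)$ contains no class of square $-6$ whose divisibility in $H^2(X,\Z)$ is $2$, $3$ or $6$. This follows from \cite{Yoshioka}, \cite{Mongardi} and \cite{AV}; the list of walls is stated in \cite[Section 1.2]{MTW}.
\item[(c)] A monodromy operator which is a Hodge isometry and fixes a K\"ahler class is induced by an automorphism \cite[Theorem 1.3]{MarkmanSurvey}.
\end{itemize}
The isometry of $U^4$ used below is familiar as a symmetry of the sigma model on the $D_4$-torus; see \cite{Volpato}.

\begin{proof}[Proof of Proposition \ref{exotic}]
Give $\R^4\oplus\R^4$ the quadratic form $|x|^2-|y|^2$ and consider
$$\Gamma=\Big\{(x;y)\in\Z^8\cup(\Z+\tfrac12)^8\ \Big|\ \textstyle\sum x_i+\sum y_i\in2\Z\Big\}.$$
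This lattice is even and unimodular, so $\Gamma\simeq U^4$. The vector $v=(2,1,1,0;0)$ is primitive of square 6, so $\Lambda=v^\perp$ is isometric to $U^3\oplus\langle-6\rangle$.

The involution $g(x;y)=(x;-y)$ preserves $\Gamma$ and fixes $v$. It therefore acts on $\Lambda$, trivially on the discriminant group and with determinant 1. Its invariant lattice $\Lambda_+$ is positive definite of rank 3, so $g$ preserves the orientation of positive 3-spaces. Its anti-invariant lattice is
$$\Lambda_-=\{(0;y)\mid y\in\Z^4,\ \textstyle\sum y_i\in2\Z\}\simeq D_4(-1).$$
A vector of square $-6$ in $\Lambda_-$ has a coordinate $y_i=\pm1$. It pairs to $\mp1$ with $(0,0,0,1;\varepsilon_i)\in\Lambda$, where $\varepsilon_i$ is the $i$-th unit vector. So its divisibility in $\Lambda$ is 1.

Choose $\kappa\in\Lambda_+\otimes\R$ spanning an irrational line. Let $X$ be a marked fourfold of Kummer type whose period plane is $\kappa^\perp\subset\Lambda_+\otimes\R$. Then $\NS(X)=\Lambda_-$, and by (b) one of $\pm\kappa$ is a K\"ahler class. By (a) and (c), $g=f^*$ for an automorphism $f$ of $X$. It is symplectic, and $f^2\in\Aut_0(X)$. By Lemma \ref{order} with $k=2$, $f^2$ acts trivially on $H^3(X,\R)$.

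On the other hand, $-\id_A$ acts non-trivially on $H^3(K_2(A),\Q)$. Indeed, take $0\neq\beta\in H^3(A,\Q)$ and consider the class $\sum\pr_i^*\beta$ on $W=\{(a,b,c)\in A^3\mid a+b+c=0\}$. It is $\mathfrak S_3$-invariant and anti-invariant under $-\id_A$. It is non-zero, since its pullback by $a\mapsto(a,a,-2a)$ is $-6\beta$. Finally, by Poincar\'e duality, $H^*(W/\mathfrak S_3,\Q)$ injects into the cohomology of the resolution $K_2(A)$.

By Theorem \ref{aut}, $f^2$ therefore corresponds to an element of $A[3]$, so $f^6=\id$. Then $f^3$ is a symplectic involution acting on $H^2(X,\Z)$ as $g$. By Proposition \ref{trivial} it fixes no K3 surface.
\end{proof}

\end{document}
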